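\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\enon}{e^{\rm non}}
\newcommand{\econt}{e^{\rm cont}}

\title{A converse of the Borsuk-Ulam theorem\\ for continuous measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that antipodal points are the only obstruction to approximating a linear
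operator $S$ between Banach spaces from continuous measurements, provided the rate
exceeds~$1$. If $\alpha>1$ and, for all $k$, some $k$ continuous functionals separate
$f$ from $-f$ on the unit ball whenever $\|Sf\|\ge Ck^{-\alpha}$, then the manifold
numbers of $S$ are $O(k^{-\alpha})$, and $n$ adaptive measurements give the error
$O(2^{-\alpha n})$. In particular, the manifold numbers of $S$ and of its adjoint have
the same order in this range. The threshold is sharp: there is an operator whose
antipodes can be separated at every rate below~$1$, but for which no finite number of
adaptive measurements gives an error below~$1/3$. We also prove that $2^n-1$
nonadaptive measurements are as good as $n$ adaptive ones for every compact operator,
which answers a question of Ullrich for these operators.
\end{abstract}

\section{The problem and the results}\label{sec:intro}

Let $S\colon X\to Y$ be a bounded linear operator between real Banach spaces, with
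adjoint~$S'$. An algorithm on the closed unit ball $B_X$ is a map $\Phi\circ N$, where
$N$ collects finitely many continuous functionals, the \emph{measurements}, and $\Phi$
maps their values to~$Y$. Its error is $\sup_{f\in B_X}\|Sf-\Phi(N(f))\|$. The infimum
of this error is denoted by
\begin{itemize}
\item $\enon_k(S)$, if $N\colon B_X\to\R^k$ is continuous and $\Phi$ is arbitrary;
\item $\delta_k(S)$, the \emph{manifold number}, if $\Phi$ is continuous as well;
\item $\econt_n(S)$, if $\Phi$ is arbitrary and $N=(\lambda_1,\dots,\lambda_n)$ is
\emph{adaptive}, so that the continuous functional $\lambda_i$ may depend in any way on
the values of the earlier ones.
\end{itemize}
See \cite{DHM,KNU,U2} for these models. The standard way to prove a lower bound is to
find $f$ with $N(f)=N(-f)$, since the error is then at least $\|Sf\|$. The best bound
that such pairs can give is the \emph{Borsuk-Ulam number}
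\[
g_k(S)\;=\;\inf_{N\in C(B_X,\R^k)}\ \sup\bigl\{\|Sf\|:\ f\in B_X,\ N(f)=N(-f)\bigr\}.
\]
Applying the Borsuk-Ulam theorem to spheres in subspaces gives the Bernstein numbers
$b_k(S)=\sup_{\dim V=k+1}\inf_{f\in V,\,\|f\|=1}\|Sf\|$, and we have
\[
b_k(S)\;\le\;g_k(S)\;\le\;\enon_k(S)\;\le\;\delta_k(S).
\]
Ullrich \cite{U2} recently extended the argument to adaptive measurements and obtained
$\econt_n(S)\ge b_{2^n-1}(S)$.

We ask whether this method finds the true error. For linear $N$, the pairs $f,-f$ are
the worst ones because $N(f)-N(f')=N(f-f')$. Nothing of this kind holds for
continuous~$N$. The best general bound in the reverse direction is
\cite[Thm.~1]{U1}, which holds even for the approximation numbers and gives
\begin{equation}\label{eq:MH}
\delta_k(S)\le e(k+1)\,b_k(S),\qquad\text{and}\qquad
\delta_k(S)\le\sqrt{e(k+1)}\,b_k(S)\ \text{ if $X$ or $Y$ is a Hilbert space}.
\end{equation}
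It loses a full order of convergence in general. Our main result is that, with $g_k$ in
place of $b_k$, nothing is lost at rates above~$1$.

\begin{theorem}[Converse of Borsuk-Ulam]\label{thm:main}
There is $c\in\N$, and for every $\alpha>1$ a constant $C_\alpha$, such that all
bounded linear operators $S$ and all $k\in\N$ satisfy
\[
\delta_{ck}(S)\;\le\;C_\alpha\,\sup_{j\ge k}\,(j/k)^{\alpha}\,g_j(S).
\]
If $X$ or $Y$ is a Hilbert space, the same holds for every $\alpha>1/2$.
\end{theorem}

The next result reduces adaptive measurements to nonadaptive ones. Its first inequality
was posed as an open problem in \cite[Sec.~4]{U2}, with an unspecified constant. We
prove it for compact operators; see Remark~\ref{rem:noncompact} for the others.

\begin{theorem}[The power of adaption]\label{thm:ada}
Let $S$ be a compact operator, or a continuous map from a compact metric space (in
place of $B_X$) to~$Y$. Then, for all $n\in\N$,
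\[
\enon_{2^n-1}(S)\;\le\;\econt_n(S)\;\le\;\enon_{2^{n-1}}(S).
\]
\end{theorem}

Together, the two theorems determine the order of all these quantities from any one of
them.

\begin{corollary}\label{cor:rates}
Let $\alpha>1$, or $\alpha>1/2$ if $X$ or $Y$ is a Hilbert space. The statements
\[
g_k(S)\asymp k^{-\alpha},\quad \enon_k(S)\asymp k^{-\alpha},\quad
\delta_k(S)\asymp k^{-\alpha},\quad \delta_k(S')\asymp k^{-\alpha},\quad
\econt_n(S)\asymp2^{-\alpha n}
\]
are equivalent. They are also equivalent with $\lesssim$ in place of $\asymp$.
\end{corollary}

Below the threshold, antipodal pairs can miss the difficulty of the problem entirely.

\begin{theorem}[The threshold is sharp]\label{thm:sharp}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] For all $k,m\in\N$ there is a finite matrix $S\colon\ell_1\to\ell_\infty$ of
norm one with $g_k(S)\le C/k$ and $\enon_m(S)\ge1/3$.
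\item[(ii)] There is an operator $S\colon\ell_1\to c_0$ of norm one with
$g_k(S)\le k^{-1+o(1)}$, and $g_k(S)\le C/k$ for infinitely many $k$, such that
$\econt_n(S)\ge1/3$ for all~$n$.
\end{enumerate}
In both cases $S=TT'$ with a contraction $T$ defined on a Hilbert space. The operators
$T$ and $T'$ obey the same lower bounds as $S$, and $g_k(T)=g_k(T')\le\sqrt{g_k(S)}$.
\end{theorem}

So Theorem~\ref{thm:main} fails for $\alpha<1$, and for $\alpha<1/2$ in the Hilbert
case. We do not know whether it holds at the thresholds themselves. Part~(i) also shows
that both factors in \eqref{eq:MH} have the optimal order for manifold numbers, even if
$b_k$ is replaced by the larger~$g_k$.

\medskip
The proof of Theorem~\ref{thm:main} rests on a minimization problem whose solution
yields either an algorithm or an antipodal pair. In outline:
\begin{itemize}
\item We place the unit balls of $X$ and $Y'$ in Euclidean space, minimizing two
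truncated Gaussian mean widths plus a penalty for the singular values of the pairing
between the balls.
\item If the widths are small at the minimum, both balls have small sections of
codimension $O(k)$. This gives an algorithm.
\item If they are large, the first-order conditions show that both balls are large
along the \emph{same} subspace. The Borsuk-Ulam theorem on its sphere then bounds some
$g_j$ from below.
\end{itemize}
Section~\ref{sec:genus} collects facts on odd maps, Sections~\ref{sec:main}
to~\ref{sec:sharp} prove the three theorems, and Section~\ref{sec:history} describes
earlier work and the sources of the methods.

\section{Odd maps and the genus}\label{sec:genus}

The \emph{genus} $\gamma(A)$ of a symmetric subset $A$ of a normed space is the least
$k$ for which there is a continuous odd map $A\to\R^k\setminus\{0\}$. If $A$ is closed,
such a map extends to a continuous odd map from the whole space to $\R^k$, by Tietze's
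theorem. Hence
\[
g_k(S)=\inf\{\eps>0:\ \gamma(A_\eps(S))\le k\},\qquad\text{where}\quad
A_\eps(S)=\{f\in B_X:\ \|Sf\|\ge\eps\}.
\]
We use the following facts about closed symmetric sets. The first three are standard,
see \cite[Sec.~2]{U2}.
\begin{enumerate}
\item[(G1)] $\gamma(A)\le\gamma(B)$ if there is a continuous odd map $A\to B$.
\item[(G2)] $\gamma(A\cup B)\le\gamma(A)+\gamma(B)$.
\item[(G3)] A compact set $A\not\ni0$ has a symmetric neighborhood of the same genus.
\item[(G4)] $\gamma(A)\le k$ if there is a locally finite sequence of continuous odd
functions on $A$ of which, at each point, at least one and at most $k$ are nonzero. To
see this, apply a Vandermonde matrix with $k$ rows.
\end{enumerate}

All continuous maps that we need to choose come from a well-known selection principle.

\begin{lemma}\label{lem:select}
Let $Z$ be a subset of a normed space. For $z\in Z$, let $\Gamma(z)$ be a nonempty
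convex subset of a normed space $E$, such that $\{z:v\in\Gamma(z)\}$ is open in $Z$ for
every $v\in E$. Then there is a continuous map $\varphi$ on $Z$ with
$\varphi(z)\in\Gamma(z)$. If $Z=-Z$ and $\Gamma(-z)=-\Gamma(z)$, then $\varphi$ can be
chosen odd.
\end{lemma}

\begin{proof}
Average the points $v$ with a partition of unity subordinate to these open sets. In the
symmetric case, pass to the odd part.
\end{proof}

We note two consequences. For $0<\eps'<\eps$, the sets
$\Gamma(f)=\{y\in B_{Y'}:\langle Sf,y\rangle>\eps'\}$ give an odd map
$A_\eps(S)\to A_{\eps'}(S')$. In the same way we get an odd map
$A_\eps(S')\to A_{\eps'}(S)$. Therefore
\begin{equation}\label{eq:dual}
g_k(S')=g_k(S).
\end{equation}
Next, if $S$ is compact and $\eps>0$, there are a finite-dimensional subspace
$V\subseteq X$ and a continuous map
\begin{equation}\label{eq:reduce}
\pi\colon B_X\to B_V\qquad\text{with}\qquad\|Sf-S\pi(f)\|<\eps .
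\end{equation}
So each of the three minimal errors of $S$ differs from that of $S|_V$ by at
most~$\eps$.

\medskip
The last lemma of this section improves (G2) when only a few sets matter at each point.
It is needed only in Section~\ref{sec:sharp}.

\begin{lemma}\label{lem:glue}
Let the closed symmetric set $A$ have a countable, locally finite cover by relatively
open symmetric sets $O_t$, and let $f_t\colon O_t\to E_t$ be continuous odd maps to
normed spaces. Let $C,J\in\N$, and let $Z_{t,1}\subseteq\dots\subseteq Z_{t,J}$ be
closed symmetric subsets of $E_t$ with $\gamma(Z_{t,j})\le Cj$. Suppose that for every
$\mu\in A$ there are numbers $j_t\ge1$, for those $t$ with $\mu\in O_t$, such that
$f_t(\mu)\in Z_{t,j_t}$ and $\sum j_t\le J$. Then $\gamma(A)\le4CJ$.
\end{lemma}

\begin{proof}
Put $Z_{t,j}=Z_{t,J}$ for $j>J$, and $\dist(\cdot,\varnothing)=1$. For
$0\le i\le\lceil\log_2J\rceil$, let $\psi_{t,i}\colon E_t\to\R^{C2^i}$ be continuous,
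odd and without zeros on $Z_{t,2^i}$. Set
\[
\Psi_t=\bigl(\psi_{t,0},\ \dist(\cdot,Z_{t,1})\,\psi_{t,1},\
\dist(\cdot,Z_{t,2})\,\psi_{t,2},\ \dist(\cdot,Z_{t,4})\,\psi_{t,3},\ \dots\bigr).
\]
Let $v\in Z_{t,j}$, and let $i$ be minimal with $v\in Z_{t,2^i}$. Then $2^i<2j$, block
$i$ of $\Psi_t(v)$ is nonzero, and all later blocks vanish. So $\Psi_t(v)$ has between
$1$ and $4Cj$ nonzero entries. Normalize $\Psi_t\circ f_t$ to length one, multiply it
by $\dist(\cdot,A\setminus O_t)$, and extend it by zero. Now apply (G4) to the entries
of all these maps.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $k\in\N$. We first work in $\R^d$, with Euclidean norm $|\cdot|$, unit ball $\B$
and a standard Gaussian vector~$G$. A \emph{body} is a compact convex symmetric set
with nonempty interior. We use the low $M^*$-estimate of Pajor and Tomczak-Jaegermann
\cite{PT}, see also \cite[Ch.~5]{Pi}: there is an absolute constant $c_0$ such that,
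for every compact convex symmetric $Q\subseteq\R^d$ and every $i\in\N$, some subspace
$W$ of codimension at most $i$ satisfies
\begin{equation}\label{eq:lowM}
|x|\;\le\;\frac{c_0}{\sqrt i}\;\E\max_{y\in Q}\langle G,y\rangle
\qquad\text{for all }x\in Q\cap W .
\end{equation}

For a body $K$, let $\X(K)$ be the set of odd measurable maps $x\colon\R^d\to K$. It is
convex and weakly compact for the norm $\|x\|_2=(\E|x(G)|^2)^{1/2}$. The Hermite
component of degree one of $x$ is $\Lambda_xG$, where $\Lambda_x=\E[x(G)G^\top]$, and
we write $x^\perp=x-\Lambda_xG$. For $0\le\rho\le1$, the Ornstein-Uhlenbeck operator
$T_\rho x(z)=\E\,x(\rho z+\sqrt{1-\rho^2}\,G)$ maps $\X(K)$ to itself and multiplies the
component of degree $l$ by~$\rho^l$. Our truncated mean width is
\[
a(K)\;=\;\max\Bigl\{\rho\tr\Lambda_x-\rho^2\sqrt k\,\|x\|_2:\ 0\le\rho\le1,\
x\in\X(K)\Bigr\}.
\]
The maximum exists by weak upper semicontinuity. The function $a$ is monotone,
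positively homogeneous and orthogonally invariant. In particular, $a(AK)$ is continuous
in $A\in GL_d$. The maps $x(G)=\operatorname{sign}\langle G,v\rangle\,v$ show that
$a(K)\ge\max_{v\in K}|v|/(2\pi\sqrt k)$.

\begin{lemma}\label{lem:section}
There is an absolute $c_1\in\N$ such that every body $K$ has a section of codimension
at most $c_1k$ that lies in $\frac{a(K)}{\sqrt k}\,\B$.
\end{lemma}

\begin{proof}
Let $r=a(K)/\sqrt k$ and $Q=K\cap r\B$. Take $\rho=1$, and let $x(G)$ be the almost
surely unique maximizer of $\langle G,\cdot\rangle$ on $Q$. This gives
$\E\max_Q\langle G,\cdot\rangle\le a(K)+\sqrt k\,r=2\sqrt k\,r$. By \eqref{eq:lowM} with
$i=\lceil16c_0^2\rceil k$, we get $Q\cap W\subseteq\frac r2\B$. By convexity,
$K\cap W\subseteq r\B$.
\end{proof}

The next lemma evaluates the first-order condition for~$a$. It is the reason for the
parameter~$\rho$.

\begin{lemma}\label{lem:first}
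Let $\Sigma$ be a symmetric matrix such that, for every symmetric $U$,
\[
a\bigl((I+tU)K\bigr)\;\ge\;a(K)+t\tr(U\Sigma)-o(t)\qquad\text{as }t\downarrow0 .
\]
Then $a(K)=\tr\Sigma$, and there is $x\in\X(K)$ such that $\Lambda_x$ is symmetric,
$\Lambda_x\succeq\Sigma$ and $\|x^\perp\|_2\le a(K)/\sqrt k$.
\end{lemma}

\begin{proof}
The choices $U=\pm I$ give $a(K)=\tr\Sigma$. Let $\mathcal Q$ be the compact convex set
of all symmetric $\Lambda_x$ with $x\in\X(K)$ and $\|x^\perp\|_2\le a(K)/\sqrt k$. By
the separation theorem, it suffices to find, for each $U\succeq0$, some
$\Lambda\in\mathcal Q$ with $\tr(U\Lambda)\ge\tr(U\Sigma)$.

Let $(\rho_t,(I+tU)x_t)$, with $x_t\in\X(K)$, be a maximizer for $(I+tU)K$. Since
$\|(I+tU)x_t\|_2\ge\|x_t\|_2$, we have
\[
a\bigl((I+tU)K\bigr)\;\le\;\bigl(\rho_t\tr\Lambda_{x_t}-\rho_t^2\sqrt k\,\|x_t\|_2\bigr)
+t\rho_t\tr(U\Lambda_{x_t}),
\]
and the bracket is at most $a(K)$. By the assumption, a weak limit point $(\rho,x)$ of
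$(\rho_t,x_t)$ as $t\downarrow0$ is a maximizer for $K$ and satisfies
$\rho\tr(U\Lambda_x)\ge\tr(U\Sigma)$. We have $\rho>0$ because $a(K)>0$.

Comparing $x$ with $x(O\,\cdot)$ gives $\tr(\Lambda_xO)\le\tr\Lambda_x$ for all
orthogonal $O$, so $\Lambda_x$ is symmetric. Comparing $\rho$ with smaller values gives
$\tr\Lambda_x\ge2\rho\sqrt k\,\|x\|_2$, and hence $\rho^2\sqrt k\,\|x\|_2\le a(K)$. Now
$T_\rho x\in\X(K)$ has the matrix $\rho\Lambda_x$, and
$\|(T_\rho x)^\perp\|_2\le\rho^2\|x\|_2\le a(K)/\sqrt k$. So
$\rho\Lambda_x\in\mathcal Q$.
\end{proof}

Such a map $x$ forces $K$ to contain a ball, up to a small error and a subspace of
small dimension.

\begin{lemma}\label{lem:ball}
For every $p\in\N$ there is $c_p>0$ with the following property. Let $P$ be the
orthogonal projection onto a subspace $E$ of dimension $j\ge4$, and let $\sigma>0$ and
$M\ge1$. Let $x\in\X(K)$ be such that $\Lambda_x$ is symmetric,
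$\Lambda_x\succeq\sigma P$ and $\|x^\perp\|_2\le M\sigma\sqrt j$. Then there is a
subspace $F$ with $\dim F\le j/4$ such that
\[
E\cap\B\;\subseteq\;r^{-1}K+F+\tfrac14\B,\qquad\text{where}\quad
r=c_p\,M^{-1/p}\sigma\sqrt j .
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_x$. Choose $\beta_1,\dots,\beta_p$ such that
$\sum_i\beta_i(i/p)^l$ equals $1$ for $l=1$ and $0$ for $2\le l\le p$, and put
$\beta=\sum_i|\beta_i|$. For a small $\kappa\in(0,1]$, let $\rho=(\kappa/M)^{1/p}$ and
$r=\kappa\rho\sigma\sqrt j$. The map
$u=\rho^{-1}\sum_i\beta_iT_{\rho i/p}\,x$ takes values in $(\beta/\rho)K$, and the
Hermite expansion gives $\|u-\Lambda G\|_2\le\beta\rho^p\|x^\perp\|_2$. If
$\|\cdot\|_*$ is the norm with unit ball $K_*=r^{-1}K+\frac18\B$, then
\[
\E\|\Lambda G\|_*\;\le\;\beta r/\rho+8\beta\rho^pM\sigma\sqrt j\;=\;9\beta\kappa\sigma\sqrt j .
\]
Apply \eqref{eq:lowM} to $Q=\Lambda K_*^\circ$ with $i=\lfloor j/4\rfloor\ge j/8$, and
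put $F=\Lambda W^\perp$. For $z\in\B$, the $\|\cdot\|_*$-distance of $\Lambda z$ from
$F$ is
\[
\max\{\langle z,\Lambda\xi\rangle:\ \xi\in K_*^\circ,\ \Lambda\xi\in W\}
\;\le\;9\sqrt8\,c_0\beta\kappa\sigma\;\le\;\sigma/64,
\]
if $\kappa$ is small enough in terms of $p$. Thus
$\frac{64}\sigma\Lambda\B\subseteq K_*+F$.

Let $\Pi$ be the spectral projection of $\Lambda$ for $[\sigma/64,\infty)$. Then
$\Pi\B\subseteq\frac{64}\sigma\Lambda\B$, and
$\|(I-\Pi)P\|^2\le\sigma^{-1}\|(I-\Pi)\Lambda(I-\Pi)\|\le1/64$. Hence
$E\cap\B\subseteq K_*+F+\frac18\B$.
\end{proof}

We now show that small Borsuk-Ulam numbers have a purely linear explanation.

\begin{proposition}\label{prop:main}
Let $K,K'\subseteq\R^d$ be bodies, and let $S$ be the identity from the norm with unit
ball $K$ to the norm $\|x\|=\max_{y\in K'}\langle x,y\rangle$. Let $\alpha>1$, or
$\alpha>1/2$ if one of the bodies is an ellipsoid. If $\Gamma>0$ and
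$g_i(S)\le\Gamma\,(k/i)^\alpha$ for all $i\ge k$, then there are subspaces $W,W'$ of
codimension at most $(c_1+16)k$ with
\[
\langle x,y\rangle\;\le\;C_\alpha\Gamma\qquad\text{for all }x\in K\cap W,\ y\in K'\cap W' .
\]
\end{proposition}

\begin{proof}
Let first $\alpha>1$. Choose $\eta\in(0,1]$ with $1+5\eta\le\alpha$, and an even
integer $p\ge3/\eta$. In this proof, $c$ denotes positive constants that depend only
on~$\alpha$. The parameter $\tau>0$ is chosen at the end.

\emph{The position.} For $A,B\in GL_d$ put $D=\tau(B^\top)^{-1}A^{-1}$, so that
$\langle DAx,By\rangle=\tau\langle x,y\rangle$. We minimize
\[
a(AK)+a(BK')+\Theta(D),\qquad\text{where}\quad
\Theta(D)=\tfrac1p\log\det\bigl(I+(D^\top D)^{p/2}\bigr).
\]
On a sublevel set, $A$, $B$ and $D$ are bounded, and hence so are $A^{-1}$ and
$B^{-1}$. So a minimizer exists. After multiplying $A$ and $B$ by orthogonal matrices,
$D$ is diagonal with entries $s_1\ge\dots\ge s_d>0$. Let $\Sigma$ be diagonal with
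entries $\sigma_i=s_i^p/(1+s_i^p)$, and put $n=\tr\Sigma$. If $U$ is symmetric and we
replace $A$ by $(I+tU)A$, or $B$ by $(I+tU)B$, then $\Theta$ changes by
$-t\tr(U\Sigma)+o(t)$. So Lemma~\ref{lem:first} applies to both $AK$ and $BK'$, with
the same~$\Sigma$. In particular, $a(AK)=a(BK')=n$.

\emph{The case $n\le8k$.} At most $16k$ of the $s_i$ are at least~$1$. By
Lemma~\ref{lem:section}, both $AK$ and $BK'$ have sections of codimension at most
$c_1k$ inside $8\sqrt k\,\B$. In the first section, we also set the coordinates with
$s_i\ge1$ to zero. This gives subspaces $W,W'$ as in the statement, with
$\langle x,y\rangle\le64k/\tau$.

\emph{The case $n>8k$.} We have $\sum_{j\ge n/2}\sigma_j\ge n/2>4k$, while
$\sum_{j>4k}(k/j)^{1+\eta}\le k/\eta$. So there is $j\ge n/2>4k$ with
\[
\sigma_j\;\ge\;\sigma:=\eta\,\theta^{1+\eta},\qquad\text{where}\quad\theta=k/j .
\]
Let $E$ be the span of the first $j$ coordinates and $P$ the projection onto it, so
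that $\Sigma\succeq\sigma P$. Since
$n/\sqrt k\le2\theta^{-1/2}\sqrt j\le M\sigma\sqrt j$ with $M=2\eta^{-1}\theta^{-3}$,
Lemma~\ref{lem:ball} applies to $AK$ and to $BK'$. It gives subspaces $F,F'$ of
dimension at most $j/4$ and a common radius $r$, and we have
\begin{equation}\label{eq:rs}
r\ge c\,\theta^{1+2\eta}\sqrt j,\qquad s_j\ge\sigma^{1/p}\ge c\,\theta^{\eta}.
\end{equation}
By Lemma~\ref{lem:select}, there are continuous odd maps $u,f,v,f'$ from the unit
sphere of $E$ to $AK$, $F$, $BK'$, $F'$, respectively, with
\[
|z-u(z)/r-f(z)|<\tfrac13,\qquad|z-v(z)/r-f'(z)|<\tfrac13 .
\]
Extend $f'$ to $E$ by positive homogeneity. Let $i=\lfloor j/4\rfloor\ge k$, and let
$N\colon K\to\R^i$ be continuous. The odd map
\[
z\;\mapsto\;\bigl(f(z),\ \ N(A^{-1}u(z))-N(-A^{-1}u(z)),\ \ f'(PDu(z))\bigr)
\]
takes values in a space of dimension at most $3j/4<j$. By the Borsuk-Ulam theorem it
has a zero~$z$.

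Write $u=u(z)$ and $h=PDu$. Since $f(z)=0$, we have $|u-rz|<r/3$. Hence
$|h|\ge\frac23s_jr$ and $|(I-P)Du|\le\frac13s_jr$, so that $|Du|\le\frac32|h|$. Since
$f'(h)=0$, the point $v=v(h/|h|)$ lies within $r/3$ of $rh/|h|$. Therefore
\begin{equation}\label{eq:pair}
\tau\,\|A^{-1}u\|\;\ge\;\langle Du,v\rangle\;\ge\;r\bigl(|h|-\tfrac13|Du|\bigr)
\;\ge\;\tfrac12r|h|\;\ge\;\tfrac13s_jr^2 .
\end{equation}
The map $N$ was arbitrary and takes the same value at $\pm A^{-1}u$. With
\eqref{eq:rs} and $\theta\ge k/(8i)$, we obtain
\[
\tau\,g_i(S)\;\ge\;c\,k\,\theta^{1+5\eta}\;\ge\;c_*\,k\,(k/i)^\alpha,
\]
where $c_*>0$ depends only on $\alpha$. For $\tau=c_*k/(2\Gamma)$ this contradicts the
assumption. So the first case occurs, and it gives the claim.

\emph{Ellipsoids.} By \eqref{eq:dual}, we may assume that $K$ is the ellipsoid. Choose
$\eta$ with $\frac12+3\eta\le\alpha$, fix $A$ with $AK=\sqrt k\,\B$, and minimize over
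$B$ only. The first case is unchanged. In the second case, take $u(z)=\sqrt k\,z$ and
$f=0$. Then $|h|\ge s_j\sqrt k$, and \eqref{eq:pair} ends with
$\frac12r|h|\ge c\,k\,\theta^{1/2+3\eta}$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first an operator $S$ as in Proposition~\ref{prop:main}, and let
$t=C_\alpha\Gamma$. By duality, every $x\in K\cap W$ has distance at most $t$ from
$F=(W')^\perp$. Let $Q$ be the orthogonal projection onto $W^\perp$.
Lemma~\ref{lem:select}, applied to the sets $\{w\in W:z+w\in\operatorname{int}2K\}$ for
$z\in QK$, and Tietze's theorem give a continuous $\varphi\colon W^\perp\to\R^d$ with
\[
x-\varphi(Qx)\in3K\cap W\qquad\text{for all }x\in K .
\]
A second application of the lemma gives a continuous $\psi\colon K\to F$ with
$\|x-\varphi(Qx)-\psi(x)\|<4t$. Measuring $(Qx,\psi(x))$ shows that
$\delta_{ck}(S)\le4C_\alpha\Gamma$ with $c=2(c_1+16)$.

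Now let $S$ be arbitrary, and let the supremum $\Gamma$ in the theorem be finite. Then
$S$ is compact, because \eqref{eq:MH} holds for the approximation numbers and
$b_j\le g_j$. Given $\eps>0$, take $V$ from \eqref{eq:reduce}. Let $S_0$ be the
identity from $V$ to $V$ with the norm $(\|Sf\|^2+|f|^2)^{1/2}$, where $|\cdot|$ is a
small Euclidean norm on~$V$. This norm is Euclidean if $Y$ is a Hilbert space. Since
$g_j(S_0)=0$ for $j\ge\dim V$, we can take $|\cdot|$ so small that
$g_j(S_0)\le(\Gamma+\eps)(k/j)^\alpha$ for all $j\ge k$. Then
$\delta_{ck}(S)\le\delta_{ck}(S_0)+\eps\le4C_\alpha(\Gamma+\eps)+\eps$.
\end{proof}

\section{Adaptive versus nonadaptive measurements}\label{sec:ada}

Let $\U$ be an open cover of a metric space $F$. We call a map on $F$
\emph{$\U$-small} if each of its fibers lies in a member of~$\U$. An adaptive map need
not factor through a continuous one, as observed in \cite{U2}. However, smallness of
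the fibers is an open condition, and this is enough.

\begin{proposition}\label{prop:sim}
Let $N$ be a $\U$-small adaptive map with $n$ measurements whose first functional
$\lambda_1$ is proper, which is automatic if $F$ is compact. Then there is a $\U$-small
continuous map $F\to\R^{2^n-1}$.
\end{proposition}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge2$, $h=2^{n-1}-1$ and $y\in\R$. On the compact set
$F_y=\lambda_1^{-1}(y)$, the other $n-1$ measurements form a $\U$-small adaptive map.
By induction and Tietze's theorem, there is a continuous $\psi_y\colon F\to\R^h$ that
is $\U$-small on~$F_y$.

The map $(\lambda_1,\psi_y)$ is proper, hence closed. So the points of $F$ whose fiber
under this map lies in no member of $\U$ form a closed set. Its image under $\lambda_1$
is closed and does not contain~$y$. Thus $(\lambda_1,\psi_y)$ is $\U$-small on
$\lambda_1^{-1}(I_y)$ for some open interval $I_y\ni y$.

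Choose a locally finite partition of $\R$ into intervals $[t_i,t_{i+1}]$,
$i\in\mathbb Z$, each contained in some $I_{y_i}$. For $\nu=0,1$, the slabs
$\lambda_1^{-1}[t_i,t_{i+1}]$ with $i\equiv\nu\pmod2$ are closed, disjoint and locally
finite. So there is a continuous $\Psi_\nu\colon F\to\R^h$ that equals $\psi_{y_i}$ on
each of them. Every fiber of $(\lambda_1,\Psi_0,\Psi_1)$ lies in some slab, and there
in a fiber of $(\lambda_1,\psi_{y_i})$. Hence this map to $\R^{1+2h}=\R^{2^n-1}$ is
$\U$-small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ada}]
By \eqref{eq:reduce}, we may assume that $S$ is continuous on a compact metric
space~$F$. Let $\U$ consist of the preimages under $S$ of the open balls of radius~$r$.
The measurement map of an algorithm with error less than $r$ is $\U$-small, and every
$\U$-small map admits a reconstruction with error at most~$r$. So
Proposition~\ref{prop:sim} gives the first inequality.

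For the second, let $N\colon F\to\R^{2^{n-1}}$ be continuous and $\U$-small. By
compactness, there is $\delta>0$ such that the preimage of every ball of radius
$\delta$ lies in a member of~$\U$. By \cite[Thm.~1]{KNU}, a vector in $\R^m$ can be
found up to any error $\delta>0$ with $\lceil\log_2m\rceil+1$ adaptive continuous
measurements. We apply this to~$N(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Each of the five upper bounds implies $g_k(S)\lesssim k^{-\alpha}$. For the first four,
this is clear from \eqref{eq:dual}. The fifth implies $b_k(S)\lesssim k^{-\alpha}$ by
\cite[Sec.~4]{U2}, so $S$ is compact and Theorem~\ref{thm:ada} applies. Conversely,
$g_k(S)\lesssim k^{-\alpha}$ implies all five by Theorems~\ref{thm:main}
and~\ref{thm:ada}.

Assume now these upper bounds. A matching lower bound for $g_k(S)$ implies the others.
Each of the others implies one for $\delta_k(S)$ or $\delta_k(S')$. In that case,
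Theorem~\ref{thm:main} with an admissible exponent $\beta<\alpha$ gives, for all $M>1$,
\[
k^{-\alpha}\;\lesssim\;\sup_{j\ge k}\,(j/k)^\beta g_j(S)
\;\lesssim\;M^\beta g_k(S)+M^{\beta-\alpha}k^{-\alpha},
\]
with constants independent of $M$. A large $M$ yields $g_k(S)\gtrsim k^{-\alpha}$.
\end{proof}

\begin{remark}[The index $2^n-1$ is optimal]\label{rem:index}
Let $S$ be the identity on the $d$-skeleton of the $(2d+2)$-simplex, with
$d=2^{n-1}-1$. This polyhedron is covered by $d+1$ families of disjoint, arbitrarily
small closed sets, so the bisection of \cite[Sec.~2]{KNU} gives $\econt_n(S)=0$. By the
van Kampen-Flores theorem \cite{Mat}, we have $\enon_{2^n-2}(S)>0$.

The index is optimal for antipodes as well, which settles a question in
\cite[Sec.~3]{U2}: $n$ adaptive measurements separate $x$ from $-x$ for all
$x\in\R^{2^n-1}\setminus\{0\}$. For $n=1$, measure $x$. For $n\ge2$, write
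$x=(x_0,x',x'')$ with $x',x''\in\R^{2^{n-1}-1}$, and measure $y=x_0+|x'|$. Continue
with $x'$ if $y\ne0$, and with $x''$ otherwise. If $x$ and $-x$ give the same $y$, then
$x_0=0$, so the chosen block is nonzero and induction applies.
\end{remark}

\begin{remark}[Operators that are not compact]\label{rem:noncompact}
If $S$ has separable range and $n\ge2$, then
\[
\enon_{2^{n+1}-1}(S)\;\le\;\econt_n(S)\;\le\;\enon_{2^{n-2}}(S).
\]
Indeed, $S(B_X)$ has a countable star-finite open cover by sets of diameter at
most~$\eps$. Its nerve $P$ is a locally finite polyhedron. A partition of unity gives
$\pi\colon B_X\to P$, and a choice of preimages of the sets gives a piecewise affine
$\iota\colon P\to B_X$, with $\|S\iota\pi f-Sf\|\le\eps$. So we may replace $S$ by
$S\circ\iota$. Now spend one additional first measurement on a proper function on~$P$.
Then Proposition~\ref{prop:sim} gives the first inequality, and Theorem~\ref{thm:ada}
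on the compact level sets gives the second. The second inequality was asked for in
\cite[Sec.~4]{KNU}. We do not know whether the first holds with the index $2^n-1$ for
operators that are not compact.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The example starts from a compact metric space of large dimension that looks
one-dimensional to odd maps. Let $R$ be the group of rationals with odd denominator,
and let $\dim_R$ be the cohomological dimension with coefficients in~$R$. We use the
following results on compact metric spaces.
\begin{enumerate}
\item[(D1)] For every $m\in\N$ there is $M$ with $\dim M=m+1$ and $\dim_RM=1$. This is
a case of Dranishnikov's realization theorem \cite{Dr88,Dr01}.
\item[(D2)] We have $\dim_R\le\dim$ and $\dim_R(Z\times Z')\le\dim_RZ+\dim_RZ'$.
Moreover, $\dim_R$ is monotone on closed subsets and obeys the countable closed sum
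theorem \cite[Secs.~1 and~3]{Dr01}.
\item[(D3)] Let $\dim Z<\infty$, and let $\Omega$ be a simply connected CW complex with
$\dim_{H_i(\Omega)}Z\le i$ for all $i\ge1$. Then every continuous map from a closed
subset of $Z$ to $\Omega$ extends to $Z$ \cite{Dr91}.
\end{enumerate}

Fix $m$ and $M$ as in (D1). By the Menger-N\"obeling theorem, we may assume
$M\subseteq\R^d$ with $d=2m+3$. We give the signed measures on $M$ a norm that induces
the weak$^*$ topology on bounded sets. Let $Z(j,r,s)$ be the set of signed measures of
total variation one whose positive and negative parts have supports at distance at
least $r$, and whose support is covered by $j$ closed balls of radius $s$ with centers
in~$M$. For $r>0$ this set is compact, because the separation prevents cancellation in
the limit.

\begin{lemma}\label{lem:sparse}
For all $j\in\N$ and $r>0$ there is $s>0$ with $\gamma(Z(j,r,s))\le3j$.
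\end{lemma}

\begin{proof}
The compact sets $Z(j,r,s)$ decrease to $Z=Z(j,r,0)$ as $s\downarrow0$. By (G3), it
suffices to show $\gamma(Z)\le2j+1$. The measures in $Z$ have at most $j$ atoms.
Confine the atoms to disjoint closed balls from a countable base, and bound the weights
away from zero. This writes $Z$ as a countable union of compact sets, each of which
embeds into some $M^i\times[-1,1]^i$ with $i\le j$. Hence $\dim Z<\infty$, and
$\dim_RZ\le2j$ by (D2).

Let $\Omega$ be the mapping telescope of odd self-maps of the sphere $\mathbb S^{2j}$
of degrees $3,5,7,\dots$, namely the suspensions of $z\mapsto z^3,z^5,\dots$ on the
circle. It carries the antipodal involution, it is simply connected, and its only
nonzero reduced homology group is $H_{2j}(\Omega)=R$. Cover $Z$ by finitely many pairs
of disjoint closed sets $C_i,-C_i$. We build an odd map $Z\to\Omega$ one pair at a
time, extending over $C_i$ by (D3) and over $-C_i$ by symmetry. Its image is compact,
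so it lies in a finite part of the telescope. This part has an odd map onto its last
sphere. Thus there is an odd map $Z\to\mathbb S^{2j}$.
\end{proof}

We now turn $M$ into a matrix. Since $\dim M>m$, there is $\rho_1>0$ such that every
continuous map $M\to\R^m$ has a fiber of diameter at least $3\rho_1$. Let $h\ge4$ be an
integer and $L=h^2$. By Lemma~\ref{lem:sparse}, we can choose
$\rho_2,\dots,\rho_{L+1}>0$ successively such that
\begin{equation}\label{eq:radii}
\rho_{l+1}\le\rho_l/L\qquad\text{and}\qquad
\gamma\bigl(Z(j,\rho_l,2\rho_{l+1})\bigr)\le3j\quad\text{for all }j\le17h .
\end{equation}
Let $V\subseteq M$ be a finite set such that the open balls of radius $\rho_{L+1}/2$
around its points cover~$M$. Let $S_m\colon\ell_1(V)\to\ell_\infty(V)$ have the entries
\[
\kappa(x,y)\;=\;\frac1L\sum_{l=1}^L\exp\Bigl(-\frac{|x-y|^2}{\rho_l\rho_{l+1}}\Bigr).
\]
The $l$-th exponential is at least $1-1/L$ if $|x-y|\le\rho_{l+1}$, and at most $1/L$
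if $|x-y|\ge\rho_l$. Hence
\begin{equation}\label{eq:kernel}
\Bigl|\kappa(x,y)-\tfrac1L\,\#\{l\le L:\ |x-y|\le\rho_l\}\Bigr|\;\le\;2/L .
\end{equation}

\begin{proposition}\label{prop:block}
With $C_0=1224$ and a constant $C_d$ that depends only on $d$, we have
\begin{enumerate}
\item[(a)] $\enon_m(S_m)\ge1/3$;
\item[(b)] $\gamma(A_\eps(S_m))\le C_0/\eps$ for $6/h\le\eps\le1$;
\item[(c)] $\gamma(A_\eps(S_m))\le C_d\,\eps^{-1}\log^{2d}(2/\eps)$ for $0<\eps\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Part (a).} A partition of unity gives a continuous map $p\mapsto\mu_p$ from $M$
to the probability vectors on $V$, with $\mu_p$ supported within distance
$\rho_{L+1}/2$ of~$p$. For every continuous $N\colon B_{\ell_1(V)}\to\R^m$, there are
$p,p'$ with $|p-p'|\ge3\rho_1$ and $N(\mu_p)=N(\mu_{p'})$. At a point $x$ in the
support of $\mu_p$, we have $S_m\mu_p(x)\ge1-1/L$ and $S_m\mu_{p'}(x)\le1/L$. So the
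error is at least $\frac12-\frac1L\ge\frac13$.

\medskip
\emph{Part (b).} Put $\eta=\eps/6\ge1/h$, and let $\mu\in A_\eps(S_m)$. With closed
balls $B(x,\rho)$, define for $x\in V$ and $0\le l\le L$
\[
u_l(x)=\frac1L\sum_{i\le l}\mu\bigl(B(x,\rho_i)\bigr),\qquad
w_l(x)=\frac1L\sum_{i\le l}|\mu|\bigl(B(x,\rho_i)\bigr).
\]
For $0\le t\le h$, write $U_t=u_{th}$ and $W_t=w_{th}$. The increments $W_{t+1}-W_t$ are
nonincreasing in $t$ and lie in $[0,\eta]$, and $|U_h-U_t|\le W_h-W_t$. If
$|x-x'|\le2\rho_i$ and $l\le i$, then for each $y$ the numbers of balls of radius
$\rho_1,\dots,\rho_l$ around $x$ and around $x'$ that contain $y$ differ by at most
one. Hence
\begin{equation}\label{eq:stable}
|u_l(x)-u_l(x')|\le1/L\qquad\text{and}\qquad|w_l(x)-w_l(x')|\le1/L .
\end{equation}
Call a pair $(x,t)$ with $1\le t<h$ \emph{marked} if
\begin{enumerate}
\item[(M1)] $W_{t-1}(x)<q\eta<W_{t+1}(x)$ for some integer $q$,
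\item[(M2)] $W_h(x)-W_{t+1}(x)>\eta$, and
\item[(M3)] $|U_t(x)|>\eta$.
\end{enumerate}

\emph{Marked pairs exist.} By \eqref{eq:kernel}, some $x$ has
$W_h(x)\ge|U_h(x)|>5\eta$. Choose an integer $q$ with
$W_h(x)-3\eta\le q\eta<W_h(x)-2\eta$, and let $t$ be maximal with $W_t(x)\le q\eta$.
Then $1\le t<h$, and (M1) and (M2) follow from the properties of the increments. Since
$W_h(x)-W_t(x)\le4\eta$, we also get (M3).

\emph{Opposite signs are separated.} If $|x-x'|\le\rho_{th-1}$, then \eqref{eq:stable}
gives $|U_t(x)-U_t(x')|\le3/L<2\eta$. So marked pairs $(x,t)$ and $(x',t)$ with
opposite signs of $U_t$ satisfy $|x-x'|>\rho_{th-1}$.

\emph{Marked pairs form few clusters.} Let $P_t$ be a maximal set of points $x$ with
$(x,t)$ marked and with mutual distances greater than $2\rho_{th}$. We claim that
\begin{equation}\label{eq:count}
\sum_t|P_t|\;\le\;17/\eta .
\end{equation}
For $x\in P_t$, let $t'$ be minimal with $W_{t'}(x)\ge W_t(x)+\eta$. It exists by (M2),
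and $W_{t'}(x)<W_t(x)+2\eta$. Consider
\[
H(x,t)=\{(y,i):\ y\in V,\ th<i\le t'h,\ |x-y|\le\rho_i\}.
\]
Give each pair $(y,i)$ with $i\le L$ the weight $|\mu(y)|/L$. The total weight is at
most one, and $H(x,t)$ has weight $W_{t'}(x)-W_t(x)\ge\eta$. So it suffices to show
that no $(y,i)$ lies in more than $17$ of these sets.

Let $(y,i)\in H(x_\nu,t_\nu)$ for distinct pairs $(x_\nu,t_\nu)$, $0\le\nu\le n$. The
$x_\nu$ have mutual distances at most $2\rho_i$, so the $t_\nu$ are distinct. Let $t_0$
be the largest of them, and put $x=x_0$. For $\nu\ge1$ we have $(t_\nu+1)h<i$. The
integer $q_\nu$ from (M1) therefore satisfies
$w_i(x_\nu)-3\eta<q_\nu\eta<w_i(x_\nu)$. By \eqref{eq:stable}, all $q_\nu\eta$ lie in
one open interval of length $3\eta+2/L\le4\eta$, so the $q_\nu$ take at most four
values. Again by \eqref{eq:stable},
\[
W_{t_\nu-1}(x)-1/L\;<\;q_\nu\eta\;<\;W_{t_\nu+1}(x)+1/L .
\]
By (M2) for $(x,t_0)$, the increments of $W_t(x)$ up to $t_0$ exceed $\eta/h\ge1/L$. So
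$q_\nu=q_{\nu'}$ forces $|t_\nu-t_{\nu'}|\le3$. Hence $n\le16$, which proves
\eqref{eq:count}.

\emph{The odd maps.} The set $O_{x,t}$ of all $\mu\in A_\eps(S_m)$ for which $(x,t)$ is
marked is symmetric and relatively open. Let $v_t(\mu)$ be the measure on $V$ with
masses $U_t(x)\dist(\mu,A_\eps(S_m)\setminus O_{x,t})$. It is continuous and odd
in~$\mu$. The sets $O_t=\{v_t\ne0\}$ cover $A_\eps(S_m)$, and on $O_t$ we have
\[
v_t(\mu)/\|v_t(\mu)\|_1\;\in\;Z\bigl(|P_t|,\ \rho_{th-1},\ 2\rho_{th}\bigr).
\]
By \eqref{eq:radii}, \eqref{eq:count} and Lemma~\ref{lem:glue}, the genus is at most
$4\cdot3\cdot17/\eta=C_0/\eps$.

\medskip
\emph{Part (c).} Regard $S_m\mu=\sum_y\mu(y)\kappa(\cdot,y)$ as a function on $\R^d$,
and put $\phi_\mu=\partial_1\cdots\partial_dS_m\mu$. Each Gaussian is a product of
univariate functions of variation~$2$. Hence $\|\phi_\mu\|_{L_1}\le2^d$, and
$S_m\mu(x)$ is the integral of $\phi_\mu$ over the orthant $\{z\le x\}$. Let $\ell$ be
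minimal with $2^\ell\ge2^{d+2}d/\eps$. In each coordinate direction, cut $\R^d$ into
$2^\ell$ slabs of equal mass for the weight $|\phi_\mu|$ plus the standard Gaussian
density. The cuts are continuous even functions of~$\mu$.

Consider the boxes that are products of dyadic blocks of slabs. The integrals $c_Q$ of
$\phi_\mu$ over these boxes $Q$ are continuous and odd in $\mu$, and
$\sum_Q|c_Q|\le2^d(\ell+1)^d$. Up to a set of mass at most $d2^{d+1-\ell}\le\eps/2$,
each orthant is a disjoint union of at most $(\ell+1)^d$ boxes. So, on $A_\eps(S_m)$,
some $|c_Q|$ is at least $2\lambda$, where $\lambda=\eps/(4(\ell+1)^d)$. At least one
and at most $2^d(\ell+1)^d/\lambda$ of the odd functions
$\operatorname{sign}(c_Q)(|c_Q|-\lambda)_+$ are thus nonzero, and (G4) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (i) follows from (a) and (b) with $h=\max\{k,4\}$.

For (ii), let $S=\bigoplus_mS_m\colon\ell_1\to c_0$. Here $S_m$ is built with the data
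$d_m,h_m,V_m$, where the increasing sequence $h_m>24$ is chosen below. Put
$\eps_m=24/h_m$. By Theorem~\ref{thm:ada} and (a), we have
$\econt_n(S)\ge\econt_n(S_{2^n})\ge1/3$ for all~$n$.

Let $\eps_{m+1}\le\eps\le1$. We apply Lemma~\ref{lem:glue} to
$A_\eps(\bigoplus_{i>m}S_i)$, with $J=\lfloor2/\eps\rfloor$, the blocks
$f_i(\mu)=\mu_i$, and
\[
O_i=\{\mu:\ \|S_i\mu_i\|>\eps/2\},\qquad Z_{i,j}=j\eps\cdot A_{1/(2j)}(S_i).
\]
The cover is locally finite, and (b) gives $\gamma(Z_{i,j})\le2C_0j$ for $j\le J$. On
$O_i$ we take $j_i=\lceil\|\mu_i\|_1/\eps\rceil\le2\|\mu_i\|_1/\eps$. So this set has
genus at most $16C_0/\eps$. Adding the first $m$ blocks by (G1), (G2) and (c), we get
\[
\gamma(A_\eps(S))\;\le\;\frac{16C_0}\eps+\sum_{i\le m}
\min\Bigl\{|V_i|,\ \frac{C_{d_i}\log^{2d_i}(2/\eps)}\eps\Bigr\}.
\]
Choose $h_m$ successively so large that $\sum_{i<m}|V_i|\le1/\eps_m$, and that
$\sum_{i\le m}C_{d_i}\log^{2d_i}(2/\eps)\le\eps^{-1/m}$ for all $\eps\le\eps_m$. With
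$C=16C_0+1$, we obtain $\gamma(A_{\eps_m}(S))\le C/\eps_m$, and
$\gamma(A_\eps(S))\le C\eps^{-1-1/m}$ for $\eps_{m+1}\le\eps\le\eps_m$. These are the
two bounds on~$g_k(S)$.

Finally, the matrices $S_m$ are positive semidefinite with unit diagonal. Their square
roots give a contraction $T$ on $\ell_2$ with $S=TT'$, so the lower bounds for $S$ pass
to $T$ and~$T'$. On the unit ball of $\ell_1$ we have
$\|T'\mu\|^2=\langle S\mu,\mu\rangle\le\|S\mu\|$. With \eqref{eq:dual}, this gives
$g_k(T)=g_k(T')\le\sqrt{g_k(S)}$.
\end{proof}

\begin{remark}[Compact examples]
Multiply the blocks $S_m$ by numbers $\omega_m\in(0,1]$ that tend to zero. The
resulting operator is compact, obeys the same bounds on $g_k$, and has
$\econt_n\ge\omega_{2^n}/3$. So the adaptive error of a compact operator with
$g_k\le k^{-1+o(1)}$ can decay arbitrarily slowly.
\end{remark}

\section{Earlier work and the origin of the ideas}\label{sec:history}

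\subsection{History of the problem}

DeVore, Howard and Micchelli \cite{DHM} used the Borsuk-Ulam theorem to bound manifold
widths from below by Bernstein widths. Siegel \cite{Si} showed that this bound misses
the true rate for some Sobolev and Besov embeddings, by up to half an order. He
obtained the true rate by replacing linear spheres with odd continuous images of
spheres. His sphere embedding widths of $S(B_X)$ are at most $g_k(S)$, by
Lemma~\ref{lem:select}. The reverse bounds \eqref{eq:MH} go back to conjectures of
Mityagin and Henkin; see \cite{U1} for their history. We know of no earlier converse
for general operators that avoids the loss of a power of~$k$.

Krieg, Novak and Ullrich \cite{KNU} discovered the exponential gain from adaption. The
second inequality of Theorem~\ref{thm:ada} is a direct consequence of their algorithm,
and that its index cannot be raised is announced in \cite[Sec.~3]{U2}. The starting
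point of the present paper was the observation in \cite[Sec.~4]{U2} that the method
used there only detects antipodal pairs.

\subsection{Sources of the methods}

The minimization in Section~\ref{sec:main} is modeled on the $\ell$-position of Lewis
and of Figiel and Tomczak-Jaegermann. The combination of Ornstein-Uhlenbeck operators
in Lemma~\ref{lem:ball} comes from Pisier's estimate of the $K$-convexity constant.
Removing logarithms by truncation with Euclidean balls is an idea of Milman. All three
are explained in \cite{Pi}. Identity \eqref{eq:dual} was proved in finite dimensions by
Tudisco and Zhang \cite{TZ}.

The alternating slabs of Proposition~\ref{prop:sim} are taken from \cite{U2}. The same
doubling appears in Gromov's inequality for the Urysohn width of fibers, see
\cite[Thm.~2.1]{BB}. The construction in Remark~\ref{rem:index} extends an example for
$n=2$ from \cite[Sec.~3]{KNU}. The kernel of Section~\ref{sec:sharp} imitates the
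Gromov product of a hyperbolic space, whose finite subsets are close to trees
\cite{Gr}. The topological input of that section is due to Dranishnikov. Gaps between
different Borsuk-Ulam type invariants are also studied in learning theory, see
\cite{BHHLT}.

\end{document}
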